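\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\SA}{\mathsf{SA}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\polylog}{polylog}

\title{Suffix Trees of Compressible Texts Are Compressible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cartesian tree of an array encodes its range minimum queries, but it can be polynomially less compressible than the array. We show that no such loss occurs in the application that motivated compressed range minima: the LCP array of a text, whose Cartesian tree is a binary form of the suffix tree. If a text has length $n$ and substring complexity $\delta$, then its suffix tree, with the first letter and the length of every edge, has a top-tree compression of size $O(\delta\log^2 n)$. Here $\delta$ is at most the number $z$ of LZ77 phrases. The bound is tight, even for the unlabeled shape of the tree. It strengthens the $O(\delta\log^2 n)$ bound of Kempa and Kociumaka on the number of runs in the Burrows--Wheeler transform, and it gives a suffix tree of this size with $O(\log n)$-time navigation. We also show how to construct a compressed suffix tree of size $O(z\log^2 n)$ from the LZ77 parse in $z\polylog n$ time.
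\end{abstract}

\section{Introduction}

Given an array, a range minimum query (RMQ) asks where the smallest entry of a given interval is located. The answers are encoded by the \emph{Cartesian tree}. Its root is the leftmost minimum of the array, and its two subtrees are the Cartesian trees of the parts before and after that entry. One can therefore save space by compressing either the array or the tree. Gawrychowski, Jo, Mozes, and Weimann~\cite{GJMW} compared these options, using straight-line programs (SLPs) for the array and top-tree compression~\cite{toptrees} for the tree. They showed that the tree can be exponentially smaller. They also found arrays with an SLP of size $s$ whose compressed Cartesian tree has size $\Omega(s^{3/2})$.

Compressed RMQ arose in work on suffix trees~\cite{ACN}, and there the same choice appears. Let $T=T[0..n)$, $n\ge2$, be a text whose last letter $\$$ occurs nowhere else. Its \emph{suffix tree} is the compacted trie of its suffixes, with children in alphabetical order. We label every edge with the first letter and the length of its string. The \emph{suffix array} $\SA$ lists the starting positions of the suffixes in sorted order. The array $\LCP$ lists the lengths of the longest common prefixes of consecutive suffixes. The Cartesian tree of $\LCP$ is obtained by making the suffix tree binary and removing its leaves.

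For repetitive texts, we want to store this tree in space close to the compressed size of $T$. Let $z$ be the number of phrases in the LZ77 parse of $T$, and let $r$ be the number of runs in its Burrows--Wheeler transform (BWT). Let $d_m$ be the number of distinct factors of length $m$. The \emph{substring complexity} $\delta=\max_m d_m/m$ satisfies $\delta\le z$ and $\delta=O(r)$, and it is also a lower bound on the size of any grammar for $T$~\cite{KNP}.

Compressing the \emph{arrays} is well understood. Gagie, Navarro, and Prezza~\cite{GNP} gave run-length grammars of size $O(r\log(n/r))$ for the difference sequences of $\SA$ and $\LCP$, and used them to simulate a suffix tree. Kempa and Kociumaka~\cite{KK20} proved that $r=O(\delta\log^2n)$ and that this is tight. They later supported $\SA$ queries in $O(\log^{4+\epsilon}n)$ time using $O(\delta\log(2n/\delta))$ words~\cite{KK23}.

Much less is known about compressing the \emph{tree}. Sharing equal subtrees leads to the compact directed acyclic word graph~\cite{BC}, which can be polynomially larger than $z$ and $r$~\cite{composite}. Navarro and Ord\'o\~nez~\cite{NO} compress the balanced parentheses of the tree with a grammar, and C\'aceres and Navarro~\cite{CN} use a block tree. Both work well in experiments. To our knowledge, however, no bound of the form $z\polylog n$ has been proved for the compressed shape. By the lower bound of~\cite{GJMW}, such a bound does not follow merely from having a small grammar for the array. Gagie et al.~\cite{GNP17} also observed that their argument for $\LCP$ fails for the analogous array of tree depths.

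\subsection{Our results and techniques}

We determine how well suffix trees compress in the worst case. Space is measured in words, in the word-RAM model. Top-tree compression is defined in Section~\ref{sec:clusters}.

\paragraph{The size of a compressed suffix tree.}
Our main result is proved in Section~\ref{sec:upper}. It holds for every alphabet.

\begin{theorem}\label{thm:upper}
Let $T$ be a text of length $n$ and substring complexity $\delta$. The suffix tree of $T$ and the Cartesian tree of its LCP array both have top-tree compressions of size $O(\delta\log(2n/\delta)\log n)$.
\end{theorem}

The same bound then holds for the smallest SLP of the balanced parentheses, which is the object compressed in~\cite{NO,CN}. In Section~\ref{sec:lower} we show that both logarithms are needed, even if we drop the labels and use a stronger compressor.

\begin{theorem}\label{thm:lower}
There are arbitrarily long texts over five letters for which the balanced parentheses of the unlabeled suffix tree have $\Omega(\delta\log^2n)$ LZ77 phrases. The same holds for the Cartesian tree of the LCP array. In particular, every top-tree compression of either tree has size $\Omega(\delta\log^2n)$.
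\end{theorem}

The lower bound of~\cite{GJMW} exploits the fact that concatenating two arrays shuffles two paths of their Cartesian trees. A suffix tree also contains many shuffles, but they are not independent. Consider factors of length about $\tau$, and cut each of them at a locally determined position. Only $O(\delta)$ different pairs of a left and a right context surround such cuts. The next $\Theta(\tau)$ letters below any of these factors are described by a single trie of right contexts, restricted to the pairs whose left context ends with a given word. These sets of pairs form a laminar family. So a cluster of the trie containing $m$ pairs has only $O(m)$ different restrictions, and a balanced top-tree has $O(\delta\log\delta)$ in total. We do this for $O(\log n)$ values of $\tau$, and treat periodic factors separately.

The cuts are the synchronizing positions of Kempa and Kociumaka~\cite{KK19}, who also used their left and right contexts in~\cite{KK20,KK23}. What is new here is the use of these pairs to share clusters between different subtrees.

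\paragraph{Using a compressed suffix tree.}
Once the tree itself is compressed, standard tools for compressed trees apply to it (Section~\ref{sec:queries}).

\begin{theorem}\label{thm:queries}
Suppose that the suffix tree of $T$ has a top-tree compression of size $s$. Then $r=O(s)$. Moreover, a data structure of size $O(s)$ supports the following in $O(\log n)$ time: parent, degree, $i$th child, lowest common ancestor, tree depth, level ancestor, height, subtree size, rank and select of nodes in preorder and of leaves, string depth, suffix link, access to $\SA$ and $\LCP$, and RMQ on $\LCP$.
\end{theorem}

Thus Theorem~\ref{thm:upper} implies $r=O(\delta\log^2n)$: the whole suffix tree fits within the worst-case bound known for the BWT. The space bound $O(r\log(n/r))$ of~\cite{GNP} can be as large as $\Theta(\delta\log^3n)$, although it is smaller than ours when $r=O(\delta)$. Our lower bound is in terms of $\delta$. We do not know whether a top-tree compression of size $O(z\log n)$ or $O(r\log n)$ always exists.

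\paragraph{Constructing a compressed suffix tree.}
In Section~\ref{sec:construction} we build the tree without decompressing the text.

\begin{theorem}\label{thm:construction}
Given the LZ77 parse of $T$, a Las Vegas algorithm constructs a top-tree compression of size $O(z\log^2n)$ of the suffix tree of $T$ in $z\polylog n$ time.
\end{theorem}

Any quantity that can be evaluated bottom-up over clusters in polylogarithmic time per merge, such as the number of nodes or the height of the suffix tree, can therefore be computed in $z\polylog n$ time.

\section{Working with Compressed Trees}

\subsection{Clusters and cleaning}\label{sec:clusters}

A \emph{cluster} is an ordered tree with labeled edges in which at most one non-root leaf is marked as the \emph{hole}. The root and the hole are the top and bottom boundary nodes of~\cite{toptrees}. The \emph{horizontal merge} $A\oplus B$ identifies the roots of $A$ and $B$, placing $A$ on the left. It is allowed if at most one of them has a hole. The \emph{vertical merge} $A\cdot B$ identifies the hole of $A$ with the root of $B$.

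A \emph{top-tree compression} of a tree is a family of clusters that contains the tree, and in which every member with more than one edge is a merge of two smaller members. Its size is the number of members. The merges form a DAG, whose unfolding is a \emph{top-tree}.

We use two conventions. First, we may \emph{close} a cluster $C$, that is, unmark its hole. Write $C^\circ$ for the result. Adding all closed clusters at most doubles a family, because $(A\cdot B)^\circ=A\cdot B^\circ$ and $(A\oplus B)^\circ=A^\circ\oplus B^\circ$. Second, we allow the empty cluster, which has no edges. Merging it horizontally does nothing, and placing it in a hole closes the hole.

A \emph{cell} is a cluster $F\oplus e\oplus F'$, where $e$ is one edge ending in the hole and $F,F'$ may be empty. Every cluster with a hole is a vertical product of cells, one for each edge on the path to the hole.

Every tree with $m$ edges has a top-tree of height $O(\log 2m)$, computable in linear time~\cite{toptrees}. The same holds for a cluster with a hole: apply this result to the sides of its cells, and multiply the cells in a balanced way.

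It will be convenient to construct a tree with superfluous branches first. Some of its leaf edges have a special label $\bot$, of length zero, and we call their leaves \emph{live}. To \emph{clean} the tree, delete all edges that do not lead to a live leaf, and then suppress all non-root nodes with one child. An edge that replaces a path gets the first letter of the top edge and the total length of the path. The proof below uses a normal form similar to that of~\cite{forest}.

\begin{lemma}\label{lem:clean}
A top-tree compression of size $s$ can be converted in $O(s)$ time into a top-tree compression of size $O(s)$ of the cleaned tree.
\end{lemma}

\begin{proof}
We first perform the deletions. For a cluster $C$, let $C^+$ be the result when its hole counts as live, and $C^-$ the result when it does not. These coincide if there is no hole, and they are immediate for single edges. We have $(A\oplus B)^\pm=A^\pm\oplus B^\pm$. The cluster $(A\cdot B)^\pm$ is $A^+\cdot B^\pm$ if $B^\pm$ is nonempty, and $A^-$ otherwise. This step at most doubles the size.

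Next, let $\widehat C$ be $C$ with its unary non-root nodes suppressed. We keep $\widehat C$ together with a constant number of \emph{parts}. If $\widehat C$ is a product of cells $c_1\cdots c_m$, its parts are the three constituents of $c_1$, those of $c_m$, and, if $m>2$, the product $c_2\cdots c_{m-1}$. If $\widehat C$ has no hole and its root has one child, its parts are the top edge and the cluster below that edge.

Suppose $C$ is a merge of $A$ and $B$. Then $\widehat C$ is the same merge of $\widehat A$ and $\widehat B$, with one exception. If the merge is vertical and the root of $\widehat B$ has one child, then the edge into the hole of $\widehat A$ and the top edge of $\widehat B$ become one new edge. Both of these edges are parts. A horizontal merge changes only one side of the first cell. So in every case $\widehat C$ and its parts are obtained from $\widehat A$, $\widehat B$, their parts, and at most one new edge by $O(1)$ merges.
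\end{proof}

\subsection{Queries on the compressed suffix tree}\label{sec:queries}

We prove Theorem~\ref{thm:queries}. Write the balanced parentheses of the tree, annotating each parenthesis with the label of its edge. A cluster contributes one contiguous piece of this string, or two pieces if it has a hole. Each piece of a merge is a concatenation of pieces of its operands. Hence the string has an SLP of size $O(s)$. This observation holds for any tree.

By~\cite{GJL}, we may assume that the SLP has size $O(s)$ and depth $O(\log n)$. For each nonterminal, store its length, its total, minimum, and maximum excess, the number of minima, the number of leaves, and its first and last parenthesis. The parse tree is then a range min-max tree~\cite{NS} of depth $O(\log n)$, which supports all the listed operations on the shape (see also~\cite{access,NO}).

Also store the sum of the edge lengths, counted positively at opening parentheses and negatively at closing ones. String depths are prefix sums of these values. The entry of $\SA$ for a leaf is $n$ minus its string depth. An entry of $\LCP$ is the string depth of the lowest common ancestor of two consecutive leaves. The leftmost minimum of $\LCP$ between leaves $i<j$ follows the last leaf of the child of their lowest common ancestor that contains $i$.

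We next bound $r$. For two consecutive leaves, let $\alpha$ and $\beta$ be their string distances from their lowest common ancestor. The pair $(\alpha,\beta)$ is determined by the piece of the annotated string from the opening parenthesis of the first leaf to the closing parenthesis of the second. Assign this piece to the lowest node of the parse tree that contains it. At most two such pieces cross the split point of a rule, so there are $O(s)$ distinct pairs.

The two suffixes have the form $X\,T[n-\alpha..n)$ and $X\,T[n-\beta..n)$. If their BWT letters differ, then $X$ is the longest common suffix of $T[0..n-\alpha)$ and $T[0..n-\beta)$. Thus distinct run boundaries give distinct pairs, and $r=O(s)$.

Finally, the map that sends the rank of a suffix to the rank of the suffix starting one position earlier (cyclically) is a translation on each BWT run. Its inverse can therefore be evaluated by binary search in $O(r)$ space. To follow a suffix link, apply this inverse to the first and last leaf below the node and take the lowest common ancestor~\cite{Sadakane}. This proves Theorem~\ref{thm:queries}.

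\section{Compressing the Text vs.\ the Suffix Tree}

Let $\per(w)$ denote the smallest period of $w$. We use the Fine--Wilf theorem: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. In particular, two different fragments that are maximal with respect to their smallest periods $p$ and $q$ overlap in fewer than $p+q$ positions.

\subsection{An upper bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. We construct a trie whose live leaves spell the suffixes of $T$, and then clean it. Until the cleaning, we think of edges as labeled with whole strings, and of $\bot$ as spelling the empty word. A \emph{continuation} of $w$ is a word $x$ such that $wx$ is a suffix of $T$.

\paragraph{Tables.}
A \emph{table} is a nonempty set $\Pi$ of pairs $(u,v)$, where $uv$ is a factor of $T$, the right parts $v$ are nonempty, and no right part is a proper prefix of another. Its trie $R$ is the compacted trie of the right parts. We allow $R$ to have one additional leaf, which is a hole.

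For a word $y$, let
\[
 \Pi[y]=\{(u,v)\in\Pi : y\text{ is a suffix of }u\}.
\]
Suppose that some pairs in $\Pi[y]$ have right part $v$, and let $u^*$ be the longest common suffix of their left parts. We call the factor $u^*v$ the \emph{demand} of $y$ at $v$. It ends with $yv$, and it depends only on this set of pairs. We will use it when the following condition holds:
\begin{equation}\label{eq:complete}
 \text{every occurrence of $yv$ is a suffix of an occurrence of $uv$ for some $(u,v)\in\Pi[y]$.}
\end{equation}
Under this condition, the demand exists if and only if $yv$ occurs in $T$, and then it has the same continuations as $yv$.

Suppose each demand $w$ has been assigned a nonempty tree $E(w)$ without a hole. Obtain $R[y]$ from $R$ by hanging, from every leaf $v$ at which $y$ has a demand $w$, the tree $E(w)$. The other leaves are left as they are. If $t$ is a proper prefix of the word of a leaf of $R$, let $R[y,t]$ be the part of $R[y]$ below the point that spells $t$. If this point is inside an edge, we keep the lower portion of that edge.

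\begin{lemma}\label{lem:table}
A table with $m$ pairs has at most $2m$ demands. Given their trees, all the trees $R[y]$ together can be assembled with $O(m\log 2m)$ clusters. Any one tree $R[y,t]$ takes $O(\log 2m)$ further clusters.
\end{lemma}

\begin{proof}
If $\Pi[y]$ and $\Pi[y']$ intersect, then one of $y,y'$ is a suffix of the other, so the two sets are nested. The family of these sets is thus laminar, and so is its restriction to any subset of $\Pi$. A laminar family on $j$ elements has at most $2j$ nonempty members. Applying this to the pairs at each leaf bounds the number of demands.

Fix a top-tree of $R$ of height $h=O(\log 2m)$. For a cluster $C$ in it, let $\Pi_C$ be the set of pairs whose leaves lie in $C$. Let $C[y]$ be $C$ together with the trees that hang from these leaves in $R[y]$. It depends only on $\Pi[y]\cap\Pi_C$, so it has at most $2|\Pi_C|+1$ values as $y$ varies. Every pair belongs to at most $h+1$ of the sets $\Pi_C$. The total number of values is therefore $O(m\log 2m)$. If $C$ is a merge of $A$ and $B$, then $C[y]$ is the same merge of $A[y]$ and $B[y]$. If $C$ is an edge, then $C[y]$ is that edge, possibly merged with the tree of a demand.

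For the last claim, call a node \emph{inner} if it is neither a root nor a leaf. For an inner node $a$ of a cluster $C$ in the top-tree, write $C_a$ for the part of $C$ below $a$. Let $C$ be a merge of $A$ and $B$. If they are joined vertically at $a$, then $C_a=B$. Otherwise $a$ is an inner node of one of them, and $C_a$ is one of $A_a$, $B_a$, and $A_a\cdot B$. So $R_a$ is a vertical product of at most $h$ clusters of the top-tree. Replacing each factor $C$ by $C[y]$ gives the part of $R[y]$ below $a$. The parts below the root and below the leaves are already available. If $t$ ends inside an edge, one more edge and one more merge suffice.
\end{proof}

\paragraph{Choosing the tables.}
We start with a counting argument from~\cite{KNP}. Pad $T$ on both sides with a fresh letter. Call positions $x,x'\in[0,n)$ \emph{$m$-equivalent} if $T[x-m..x+m)=T[x'-m..x'+m)$.

\begin{lemma}\label{lem:cover}
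The smallest elements of the $m$-equivalence classes can be covered by $O(\min\{\delta,1+n/m\})$ intervals of length $m$.
\end{lemma}

\begin{proof}
Cover them greedily by intervals $[x_i,x_i+m)$, where each $x_i$ is smallest in its class and $x_{i+1}\ge x_i+m$. There are at most $1+n/m$ intervals. Ignore the $O(1)$ positions $x_i$ within distance $3m$ of an end of $T$. For each remaining $x_i$, the $m$ fragments of length $3m$ that start in $(x_i-2m,x_i-m]$ contain $T[x_i-m..x_i+m)$. Hence each is the leftmost occurrence of its word. All these fragments start at different positions, so there are at most $d_{3m}\le3m\delta$ of them.
\end{proof}

Let $\tau\le n/3$ be a power of two. A set of \emph{markers} for $\tau$ is a set of nonempty words of length at most $2\tau$ such that every factor $w$ with $|w|\ge3\tau$ and $\per(w)>\tau/3$ contains a marker. It defines the table
\[
 \Pi_\tau=\bigl\{\bigl(T[x-6\tau..x),\,T[x..x+6\tau)\bigr):\text{a marker starts at }x\bigr\},
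\]
where the two parts are truncated at the ends of $T$. Every right part has length $6\tau$ or ends with $\$$, so none is a proper prefix of another. Let $R_\tau$ be the trie of this table. The next lemma adapts the construction of~\cite{KK19}.

\begin{lemma}\label{lem:markers}
The markers can be chosen so that $|\Pi_\tau|=O(\min\{\delta,n/\tau\})$.
\end{lemma}

\begin{proof}
Call a word of length $\tau$ \emph{flat} if it has a period at most $\tau/3$. Order the distinct factors of length $\tau$ uniformly at random. The markers are the factors of two kinds:
\begin{enumerate}
\item A flat word, extended on one side by a letter that breaks its smallest period.
\item A word of length $2\tau$ with no flat factor, whose least factor of length $\tau$ is its prefix or its suffix.
\end{enumerate}
Let $|w|\ge3\tau$ and $\per(w)>\tau/3$. If $w$ has a flat factor, extend that factor within $w$ for as long as its smallest period continues. The period must break on some side, which gives a marker of the first kind. Otherwise, take an occurrence of the least factor of length $\tau$ in $w$. There are at least $\tau$ letters of $w$ on one side of it, which gives a marker of the second kind.

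The $6\tau$-equivalence class of $x$ determines whether a marker starts at $x$, and which pair results. It therefore suffices to count the marker starts in the intervals given by Lemma~\ref{lem:cover} for $m=6\tau$. These intervals do not depend on the random order.

A marker of the first kind lies at an end of a maximal fragment of period at most $\tau/3$ and length at least $\tau$. Two such fragments overlap in fewer than $2\tau/3$ positions. So their left ends are more than $\tau/3$ apart, as are their right ends, and each interval has $O(1)$ such markers.

A word of length $2\tau$ with no flat factor has more than $\tau/3$ distinct factors of length $\tau$, since the first $\lfloor\tau/3\rfloor+1$ are distinct. It is thus a marker with probability at most $6/\tau$. The expected number of marker starts in each interval is $O(1)$, and the lemma follows.
\end{proof}

We need a second kind of table for periodic factors. A \emph{repetition} is a fragment $T[a..b)$ with smallest period $p$ and length at least $8p$ that cannot be extended in either direction with period $p$. Since $\$$ is unique, $b<n$.

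Fix one representative among the cyclic rotations of each primitive word. The \emph{root} of the repetition is the representative $P$ of $T[a..a+p)$. For a given $P$, let $U_j$ be the suffix of length $j$ of $\cdots PPP$. The repetition and its following letter can be written uniquely as
\[
 T[a..b]=U_j\,v,\qquad v=tc,
\]
where $t$ is a proper prefix of $P$, $c$ is a letter, and $tc$ is not a prefix of $P$. Let $\Pi_P$ be the set of pairs $(U_j,v)$ obtained from the repetitions with root $P$. Their right parts, together with $P$, form a prefix-free set. Let $R_P$ be its compacted trie, with the hole at the leaf $P$.

\begin{lemma}\label{lem:total}
The tables $\Pi_\tau$ and $\Pi_P$ have $N=O(\delta\log(2n/\delta))$ pairs in total.
\end{lemma}

\begin{proof}
Let $\ell\le n$ be a power of two, and consider the repetitions of length in $[\ell,2\ell)$. Their periods are below $\ell/4$, so their starting positions are more than $\ell/2$ apart. If one of them starts at $a$, then one with the same root and the same pair starts at every position $2\ell$-equivalent to $a$. By Lemma~\ref{lem:cover}, they contribute $O(\min\{\delta,n/\ell\})$ pairs. Sum this bound and that of Lemma~\ref{lem:markers} over the powers of two.
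\end{proof}

\paragraph{The structure of $E(w)$.}
We define $E(w)$ for every factor $w$ that has length at least three or ends with $\$$. All demands of our tables are of this form. The tree $E(w)$ will be a trie, with alphabetically ordered children, whose live leaves spell exactly the continuations of $w$. Both the definition and the proof of this property proceed by decreasing length of $w$.

\emph{Case 1: $w$ ends with $\$$.} Let $E(w)$ be one edge labeled $\bot$. In the other two cases we assume that $w$ does not end with $\$$.

\emph{Case 2: $\per(w)>|w|/9$.} Choose the power of two $\tau$ with $3\tau\le|w|<6\tau$. Then $\per(w)>\tau/3$, so we can write $w=yt$, where $t$ begins with a marker for $\tau$. Set
\[
 E(w)=R_\tau[y,t].
\]
Every occurrence of $w$ extends to an occurrence of $yv$ for exactly one right part $v$, and $t$ is a proper prefix of this $v$. Conversely, let $v$ be any right part that extends $t$. It begins with a marker, and $|y|<6\tau$, so \eqref{eq:complete} holds. Thus a tree hangs from $v$ exactly when $yv$ occurs. The corresponding demand is longer than $w$, and by induction its tree spells the continuations of $yv$. Hence $E(w)$ spells the continuations of $w$.

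\emph{Case 3: $p=\per(w)\le|w|/9$.} The word $w$ lies in a repetition, say with root $P$. Write $w=U_jt$, where $t$ is a proper prefix of $P$. Then $j\ge8p$. Let $B_i=R_P[U_i]$, and set
\begin{equation}\label{eq:periodic}
 E(w)=\bigl(R_P[U_j,t]\cdot B_{j+p}\cdot B_{j+2p}\cdots B_{j+kp}\bigr)^\circ,
 \qquad k=\lfloor(n-j)/p\rfloor.
\end{equation}
The path through the holes continues $w$ periodically, since $U_iP=U_{i+p}$. Every suffix of $T$ that begins with $w$ eventually leaves this path. It therefore begins with $U_iv$ for a unique $i\in\{j,j+p,\ldots,j+kp\}$ and a unique right part $v$, where $v$ properly extends $t$ if $i=j$. For any such $i$ and $v$, every occurrence of $U_iv$ ends one letter after a repetition with root $P$, because $i\ge8p$. The pair of that repetition is $(U_{i'},v)$ for some $i'\ge i$. So \eqref{eq:complete} holds for $y=U_i$. The demands used in \eqref{eq:periodic} are longer than $w$, and induction applies as in Case~2.

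Finally, let $R_0$ be the trie of the factors of length three and the suffixes shorter than three. It has $O(\delta)$ edges. Hang $E(w)$ from each of its leaves $w$, and call the result $\mathcal E$. The live leaves of $\mathcal E$ spell the suffixes of $T$, so cleaning $\mathcal E$ gives the suffix tree.

\paragraph{The clusters of $E(w)$.}
Lemma~\ref{lem:table} handles everything except the long product in \eqref{eq:periodic}.

\begin{lemma}\label{lem:products}
Let $m=|\Pi_P|$ and $p=|P|$. Given the clusters $B_i$, we can add $O(m\log n)$ clusters so that every product $B_j\cdot B_{j+p}\cdots B_{j+kp}$ with $j+kp\le n$ takes $O(\log n)$ further merges.
\end{lemma}

\begin{proof}
The set $\Pi_P[U_i]$ consists of the pairs whose left part has length at least $i$. It therefore differs from $\Pi_P[U_{i-1}]$ for at most $m$ indices $i$, which we call \emph{jumps}. At all other indices $B_i=B_{i-1}$.

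For a power of two $\ell\le2n$, an integer $a\ge0$, and $0\le\rho<p$, define the block
\[
 D(\ell,a,\rho)=B_{a\ell p+\rho}\cdot B_{(a\ell+1)p+\rho}\cdots B_{(a\ell+\ell-1)p+\rho}.
\]
For $\ell>1$ it equals $D(\ell/2,2a,\rho)\cdot D(\ell/2,2a+1,\rho)$. Every product in the statement splits into $O(\log n)$ blocks. It remains to show that there are $O(m)$ distinct blocks for each $\ell$.

The indices of $D(\ell,a,\rho)$ lie in the window $[a\ell p,(a+1)\ell p)$. If the window has no jump, the block is the $\ell$th power of one of at most $m+1$ clusters. Suppose it has $m'\ge1$ jumps. Passing from $\rho-1$ to $\rho$ changes the block only if one of these jumps is congruent to $\rho$ modulo $p$. So this window gives at most $m'+1\le2m'$ blocks. The windows are disjoint, and the total is at most $3m+1$.
\end{proof}

We now collect a family of clusters. For all tables, take the clusters of Lemma~\ref{lem:table} and, for the tables $\Pi_P$, those of Lemma~\ref{lem:products}. There are $O(N\log n)$ of them. For each of the at most $2N$ demands $w$, and each of the $O(\delta)$ leaves $w$ of $R_0$, add the $O(\log n)$ clusters that assemble $E(w)$. These use only clusters already collected, so they create no new demands. Add $O(\delta)$ clusters to assemble $\mathcal E$ along any top-tree of $R_0$.

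After adding closed clusters, every member of this family is an edge or a merge of two smaller members. It is thus a top-tree compression of $\mathcal E$ of size $O((N+\delta)\log n)$. Lemmas~\ref{lem:clean} and~\ref{lem:total} give the claimed bound for the suffix tree.

\paragraph{The Cartesian tree.}
To \emph{binarize} a node with children $c_1,\ldots,c_d$, where $d\ge3$, keep $c_1$ as its left child, move $c_2,\ldots,c_d$ below a new right child, and repeat. The minima of $\LCP$ below a suffix tree node lie between consecutive children, and the leftmost one separates $c_1$ from the others. Hence the internal nodes of the binarized suffix tree form the Cartesian tree of $\LCP$.

Repeat the construction with the tries $R_0$, $R_\tau$, and $R_P$ binarized, which at most doubles their sizes. Keep the labels $\bot$, and label the other edges as left or right, arbitrarily at unary nodes. During cleaning, let a contracted path inherit the label of its top edge. Deleting some children of a binarized node and suppressing unary nodes leaves the binarization of the remaining children. So we obtain a compression of the binarized suffix tree within the same size bound. To remove its leaves, replace every one-edge cluster without a hole by the empty cluster. This completes the proof of Theorem~\ref{thm:upper}.

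\subsection{A lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. As in the lower bound on $r$ in~\cite{KK20}, we use binary codes at logarithmically many scales. Since the tree is unlabeled, we also need its shape to reveal the codes. We achieve this by giving each code word a different number of occurrences. Repeating each word separately would increase $\delta$, so we repeat whole rows and columns of words instead.

Let $h\ge4$ be even, $q=2^{h/2}$, $M=q^2$, and $\mu=hM$. Write $\langle i\rangle$ for the $h$-bit representation of $i\in[0,M)$. For $k=1,\ldots,h$, let $\lambda_k=h2^k$ and
\[
 Z_{k,i}=\#\,\langle i\rangle\,\mathtt a^{\lambda_k}\,\langle i\rangle.
\]
Note that $|Z_{k,i}|\le3\lambda_k$. For $\alpha,\beta\in[0,q)$, define the rows and columns
\[
 X_{k,\alpha}=Z_{k,\alpha q}Z_{k,\alpha q+1}\cdots Z_{k,\alpha q+q-1},
 \qquad
 Y_{k,\beta}=Z_{k,\beta}Z_{k,q+\beta}\cdots Z_{k,(q-1)q+\beta}.
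\]
The text $T$ is the concatenation of all the powers $(X_{k,\alpha})^{\mu+(k-1)M+\alpha q}$ and $(Y_{k,\beta})^\beta$, followed by $\$$. The word $Z_{k,i}$ occurs exactly
\[
 \mu_{k,i}=\mu+(k-1)M+i
\]
times. These numbers are distinct and lie in $[\mu,2\mu)$. Also, $\log n=\Theta(h)$.

\begin{lemma}
The text $T$ has $\delta=O(M)$.
\end{lemma}

\begin{proof}
We count the distinct factors of length $m$. There are at most $2hq\le2M$ powers, so $O(Mm)$ factors cross a border between powers or contain $\$$.

A power at scale $k$ has a period of length at most $3q\lambda_k$, and hence at most that many distinct factors of length $m$. The scales with $\lambda_k<m$ therefore contribute at most $\sum_{\lambda_k<m}6M\lambda_k\le12Mm$ factors.

At a scale with $\lambda_k\ge m$, every factor of length $m$ inside a power occurs in a word $\mathtt a^m\langle i\rangle\#\langle i'\rangle\mathtt a^m$, where $i'$ is the cyclic successor of $i$ in its row or column. There are $2M$ such words, and they do not depend on $k$. If $m\ge h$, they contribute $O(Mm)$ factors. If $m<h$, such a factor consists of bits, except for either one $\#$ or a prefix or suffix of $\mathtt a$'s. There are $O(m2^m)=O(Mm)$ words of this form.
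\end{proof}

Call a node of the suffix tree \emph{special} if it has exactly two children and each of them has between $\mu$ and $2\mu-1$ leaves below it. A special node has at least $2\mu$ leaves below it, and its proper descendants have fewer. So the subtrees of special nodes are disjoint.

Let $u,v$ be nonempty bit strings with $|u|+|v|=h-1$. The word $u\,\mathtt a^{\lambda_k}v$ occurs once in every copy of $Z_{k,i}$ and of $Z_{k,i'}$, where $\langle i\rangle=v0u$ and $\langle i'\rangle=v1u$, and nowhere else. It is followed by $0$ in the former and by $1$ in the latter. It is therefore a special node whose children have $\mu_{k,i}$ and $\mu_{k,i'}$ leaves. These two numbers determine $k,i,i'$, and thus $u$ and $v$. The special subtrees consequently have at least
\[
 K=h(h-2)2^{h-1}=\Omega(\delta\log^2n)
\]
different shapes.

Consider the parenthesis strings of these $K$ shapes. Every occurrence of one of them is a special subtree, so their leftmost occurrences are disjoint. A leftmost occurrence cannot lie inside a copied LZ77 phrase, so it contains the last position of some phrase. Hence there are at least $K$ phrases.

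In the Cartesian tree, the same node has two subtrees with $\mu_{k,i}-1$ and $\mu_{k,i'}-1$ nodes. Their sizes lie in $[\mu-1,2\mu-2]$, and the whole subtree has at least $2\mu-1$ nodes, so the same argument applies.

Finally, a top-tree compression of size $s$ gives an SLP of size $O(s)$ for the parentheses (Section~\ref{sec:queries}), and hence an LZ77 parse with $O(s)$ phrases~\cite{Rytter}. This proves Theorem~\ref{thm:lower}.

\subsection{A construction algorithm}\label{sec:construction}

We prove Theorem~\ref{thm:construction} by implementing Section~\ref{sec:upper}, representing each factor by one of its occurrences. We use the following results from~\cite[Sections~5 and~6]{KK20}. Each takes $z\polylog n$ time (Las Vegas), starting from the LZ77 parse.
\begin{enumerate}
\item We can build a structure that answers the following in $\polylog n$ time: access to a letter, longest common extensions in both directions, the leftmost occurrence of a fragment, and the smallest period of a fragment if it is at most half its length.
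\item For $\tau\le n/2$ and a constant $c$, we can list the elements within distance $c\tau$ of a phrase end in some \emph{$\tau$-synchronizing set} $S_\tau\subseteq[0,n-2\tau]$, and there are $O(z)$ of them. Whether $x\in S_\tau$ depends only on $T[x..x+2\tau)$. For $x\le n-3\tau+1$, the set misses $[x,x+\tau)$ exactly when $\per(T[x..x+3\tau-1))\le\tau/3$.
\end{enumerate}
We take $c=16$. Recall that every leftmost occurrence contains a phrase end. The first and last positions of $T$ are also phrase ends.

\paragraph{Finding the tables.}
Use the words $T[x..x+2\tau)$ with $x\in S_\tau$ as markers. They are valid markers: if a factor of length at least $3\tau$ contains none of them, then all its factors of length $3\tau-1$ have period at most $\tau/3$, and by Fine--Wilf so does the factor itself. Every pair in $\Pi_\tau$ has an occurrence that contains a phrase end, so it arises from a listed position. This gives $\Pi_\tau$ and shows that $|\Pi_\tau|=O(z)$. To split a word in Case~2, move to its leftmost occurrence and take the first listed position in it.

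Similarly, every pair in a table $\Pi_P$ arises from a repetition $T[a..b)$ with a phrase end $e\in[a-1,b]$. If its period is $p$, then at least $4p$ of its positions lie on one side of $e$. We therefore find it by asking for the periods of the fragments of lengths $1,2,4,\ldots$ immediately to the left and right of every phrase end, and extending each period maximally. This gives $O(z\log n)$ repetitions.

We must also choose roots consistently. Given a factor with smallest period $p$ and length at least $8p$, let $\tau$ be the power of two with $\tau\le p<2\tau$. Move to the leftmost occurrence of its first $8p$ letters, which lies within distance $16\tau$ of a phrase end. This occurrence contains a marker, and by periodicity some marker starts in its first $p$ positions. Among these starts, choose the $x$ with the lexicographically smallest right part $T[x..x+6\tau)$. This is one RMQ on the ranks of the right parts of the listed positions. The candidate right parts lie inside the periodic occurrence, so their set depends only on the rotation class of the period. Hence $P=T[x..x+p)$ is a consistent representative. The same procedure gives the decomposition in Case~3.

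\paragraph{Finding the clusters.}
Extension queries let us sort fragments and build their compacted tries in polylogarithmic time per fragment. We use them to group repetitions by root and to build the trie of every table. The trie $R_0$ is built from the factors around phrase ends.

For every cluster $C$ in the top-tree of a table, build the compacted trie of the reversed left parts of $\Pi_C$, keeping the ends of these words explicit. Its nodes give the nonempty sets $\Pi[y]\cap\Pi_C$, each with a corresponding word $y$. The node for a given $y$ is found by binary search. We can thus list all clusters $C[y]$, their operands, and all demands in polylogarithmic time each.

The blocks of Lemma~\ref{lem:products} are listed by sorting the jumps in each window by their residues modulo $p$. Each tree $E(w)$ is then assembled in polylogarithmic time. The tables have $O(z\log n)$ pairs in total, so we produce $O(z\log^2n)$ clusters in $z\polylog n$ time. Applying Lemma~\ref{lem:clean} completes the proof of Theorem~\ref{thm:construction}.

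\end{document}
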